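\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[colorlinks, linkcolor=blue, citecolor=magenta]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Hess}{Hess}

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Associated Forms and Absolute Invariants]{Associated Forms and
Absolute Invariants:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eastwood and Isaev conjectured, and Alper and Isaev proved, that every
absolute invariant of forms of degree $m$ on $\CC^n$ is obtained by
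evaluating an absolute invariant of forms of degree $n(m-2)$ at the
associated form. We give a short proof of this theorem for all $n\ge 2$,
$m\ge 3$. We recover a form from its associated form by Cramer's rule and
make the resulting formula invariant by averaging. A single symmetric form
shows that the average can be kept non-zero.
\end{abstract}

\subjclass[2020]{14L24, 13A50, 13H10, 32S25}
\keywords{Associated forms, absolute invariants, Milnor algebras, closed
orbits}

\maketitle

\section{Introduction}\label{intro}

This note concerns a construction in classical invariant theory due to
Eastwood and Isaev \cite{EI}. Fix $n\ge 2$, $m\ge 3$, write $\cQ_n^k$ for
the space of forms of degree $k$ on $\CC^n$, and let $X_n^m\subset\cQ_n^m$
be the set where the discriminant does not vanish. The Milnor algebra of
$Q\in X_n^m$ has a one-dimensional socle in degree $n(m-2)$. Raising linear
forms to the power $n(m-2)$ in this algebra therefore defines a form of that
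degree, the {\it associated form}\, of $Q$, and one obtains a morphism
$$
\Phi\colon X_n^m\to\cQ_n^{n(m-2)}.
$$

In \cite{EI} it was conjectured that every absolute invariant of forms of
degree $m$ is the pull-back under $\Phi$ of an absolute invariant of forms
of degree $n(m-2)$, and this was checked for ternary cubics and for binary
forms of degree at most $6$. Alper and Isaev established the general case in
\cite{AI1}. They use the Mather--Yau theorem to show that $\Phi$ is
injective on orbits, prove that a general associated form has non-zero
discriminant and hence is stable, and then apply Zariski's Main Theorem to
the induced map of quotient varieties. The statement about the discriminant
rests on a long rank calculation for an auxiliary degenerate form. Ilardi,
Nasrollah Nejad and Tafazolian \cite{INT} recently explained that
calculation by means of nodal hypersurfaces, using Dimca's theorem on
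defects of linear systems and the self-duality of the Jacobian module.
Finer results on $\Phi$ are also known, with more involved proofs: see
\cite{AI2} for binary forms, \cite{F} and \cite{FI1} for the semi-stability
and polystability of all associated forms, and \cite{FI2} for the fact that
$\Phi$ induces a locally closed immersion of quotients.

Here we prove the theorem of Alper and Isaev without any of these results.
In particular, we need no quotient varieties, no injectivity on orbits and
no information on the singularities of associated forms. The proof uses the
classical description of the socle of a Milnor algebra, the Nullstellensatz,
and the Kempf--Ness criterion for an orbit to be closed. The only associated
form that we compute is that of $z_1^m+\dots+z_n^m$, which is a monomial.

Section \ref{sect1} contains the definitions and two formal properties of
$\Phi$. The main result is Theorem \ref{main} in Section \ref{sect2}. We
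first reduce it to finding one form that is determined by its Jacobian ideal
and whose associated form has a closed orbit (see Proposition
\ref{criterion}). We then check that
$$
z_1^m+\dots+z_n^m+t(z_1+\dots+z_n)^m
$$
is such a form for small $t\ne 0$, apart from the trivial case of binary
cubics (see Proposition \ref{example}).

Several of the ideas come from earlier work. That a general form is
determined up to a scalar by its Jacobian ideal is due to Carlson and
Griffiths (\cite{CG}, Section 4(b); see also \cite{UY}, \cite{W}), and an
explicit reconstruction of a form from its Milnor algebra was given in
\cite{IK}. The use of symmetries to test whether an orbit is closed goes
back to Luna \cite{Lu} and Kempf \cite{K}. It is derived from the
Kempf--Ness criterion in \cite{Lo} and applied to symmetric polynomials in
\cite{DM}, and Lemma \ref{symmetric} below is an instance of this method.
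Our averaging step adapts the standard proof that invariants separate
disjoint closed invariant sets (\cite{GIT}, Chapter 1, \S 2). The
contribution of this note is to combine these ideas into a direct proof.

\section{The associated form and classical invariants}\label{sect1}

\subsection{Preliminaries}
Set $\nu:=n(m-2)$ and note that $\nu\ge m-1$. Points of $\CC^n$ are column
vectors, and $\GL(n,\CC)$ acts on forms by substitution:
$(f\circ C)(z):=f(Cz)$. For $Q\in\cQ_n^m$ put
$Q_i:=\partial Q/\partial z_i$, let
$J(Q):=(Q_1,\dots,Q_n)\subset\CC[z_1,\dots,z_n]$ be the {\it Jacobian
ideal}, and let $\Hess(Q)\in\cQ_n^{\nu}$ be the Hessian determinant. The
discriminant $\Delta$ is a homogeneous polynomial on $\cQ_n^m$, and
$\Delta(Q)\ne 0$ exactly when the origin is the only common zero of
$Q_1,\dots,Q_n$.

The definition of the associated form relies on the following classical
fact (see \cite{SS}, p.~187 or \cite{Sa}, Lemma 3.3). For $Q\in X_n^m$, the
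{\it Milnor algebra}\, $M(Q):=\CC[z_1,\dots,z_n]/J(Q)$ is
finite-dimensional, and its {\it socle}, i.e.~the annihilator of
$z_1,\dots,z_n$, is one-dimensional and spanned by the class of $\Hess(Q)$.

The socle is thus the top graded component of $M(Q)$, so there is a unique
linear functional $\omega_Q$ on $\cQ_n^{\nu}$ with
\begin{equation}\label{omega}
\omega_Q\bigl(J(Q)\cap\cQ_n^{\nu}\bigr)=0,\qquad \omega_Q(\Hess(Q))=1.
\end{equation}
A non-zero homogeneous element of $M(Q)$ can be multiplied by variables
until it becomes a non-zero element of the socle. Hence, for $f\in\cQ_n^k$
with $k\le\nu$,
\begin{equation}\label{duality}
f\in J(Q)\quad\Longleftrightarrow\quad
\omega_Q(fg)=0\ \text{ for all } g\in\cQ_n^{\nu-k}.
\end{equation}

\subsection{The morphism $\Phi$}
The {\it associated form}\, $\Phi(Q)\in\cQ_n^{\nu}$ of $Q\in X_n^m$ is given
by
$$
\Phi(Q)(w):=\omega_Q\bigl((w_1z_1+\dots+w_nz_n)^{\nu}\bigr),
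\qquad w\in\CC^n.
$$
Since $\omega_Q$ is the unique solution of the linear system (\ref{omega}),
whose coefficients are polynomial in $Q$, the map $\Phi$ is a morphism. The
two properties below appear in \cite{AI1}; we include the short proofs. We
write $f(\partial)$ for the operator
$f(\partial/\partial w_1,\dots,\partial/\partial w_n)$.

\begin{lemma}\label{formal}\sl Let $Q\in X_n^m$.
\begin{enumerate}
\item[{\rm (a)}] For $C\in\GL(n,\CC)$ and $\lambda\in\CC^*$,
$$
\Phi(Q\circ C)=(\det C)^{-2}\,\Phi(Q)\circ (C^{-1})^T,\qquad
\Phi(\lambda Q)=\lambda^{-n}\Phi(Q).
$$
\item[{\rm (b)}] A form $f$ of degree $k\le\nu$ lies in $J(Q)$ if and only
if $f(\partial)\Phi(Q)=0$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof:} By the chain rule, $J(Q\circ C)=J(Q)\circ C$ and
$\Hess(Q\circ C)=(\det C)^2\Hess(Q)\circ C$. Therefore
$\omega_{Q\circ C}(g\circ C)=(\det C)^{-2}\omega_Q(g)$ for
$g\in\cQ_n^{\nu}$. Taking $g=(w^Tz)^{\nu}$ gives
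$\Phi(Q\circ C)(C^Tw)=(\det C)^{-2}\Phi(Q)(w)$, which is the first formula
in (a). The second follows from $\Hess(\lambda Q)=\lambda^n\Hess(Q)$.

For (b), differentiate under $\omega_Q$:
$$
\bigl(f(\partial)\Phi(Q)\bigr)(w)=\frac{\nu!}{(\nu-k)!}\,
\omega_Q\bigl(f\cdot(w^Tz)^{\nu-k}\bigr).
$$
The powers $(w^Tz)^{\nu-k}$ span $\cQ_n^{\nu-k}$, so (\ref{duality})
applies.\qed

\subsection{Classical invariants}
Denote by ${\mathfrak I}_n^m$ the algebra of regular functions on $X_n^m$
that are $\GL(n,\CC)$-invariant. An {\it absolute invariant}\, of forms of
degree $k$ is a quotient of two homogeneous $\SL(n,\CC)$-invariant
polynomials of equal degree on $\cQ_n^k$, or, equivalently, a
$\GL(n,\CC)$-invariant rational function on $\cQ_n^k$.

If $A/B$ is such a quotient on $\cQ_n^m$, with $d:=\deg B$ and
$\delta:=\deg\Delta$, then it is the ratio of the elements
$AB^{\delta-1}/\Delta^d$ and $B^{\delta}/\Delta^d$ of ${\mathfrak I}_n^m$.
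To show that all absolute invariants of forms of degree $m$ are pull-backs
under $\Phi$, it is therefore enough to treat the elements of
${\mathfrak I}_n^m$.

\section{Proof of the theorem of Alper and Isaev}\label{sect2}

The following statement is Theorem 4.1 of \cite{AI1}.

\begin{theorem}\label{main}\sl Let $n\ge 2$, $m\ge 3$ and
${\rm I}\in{\mathfrak I}_n^m$. Then there is an absolute invariant\,
${\mathbf I}$ of forms of degree $n(m-2)$, defined at $\Phi(Q)$ for all $Q$
in a dense Zariski open subset of $X_n^m$, such that the rational function\,
${\mathbf I}\circ\Phi$ is regular on $X_n^m$ and equal to\, ${\rm I}$.
\end{theorem}

We deduce it from two propositions.

\begin{proposition}\label{criterion}\sl Suppose that $Q^*\in X_n^m$
satisfies the following conditions:
\begin{enumerate}
\item[{\rm (i)}] every $P\in\cQ_n^m$ with $J(P)\subset J(Q^*)$ is a scalar
multiple of $Q^*$;
\item[{\rm (ii)}] the $\SL(n,\CC)$-orbit of\, $\Phi(Q^*)$ is Zariski closed
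in $\cQ_n^{\nu}$.
\end{enumerate}
Then for every ${\rm I}\in{\mathfrak I}_n^m$ there are homogeneous
$\SL(n,\CC)$-invariant polynomials $a,b$ of equal degree on $\cQ_n^{\nu}$
such that $b(\Phi(Q^*))\ne 0$ and
\begin{equation}\label{pair}
a(\Phi(Q))={\rm I}(Q)\,b(\Phi(Q))\quad\text{for all } Q\in X_n^m.
\end{equation}
\end{proposition}

\begin{proposition}\label{example}\sl Let $(n,m)\ne(2,3)$. For all
sufficiently small $t\ne 0$, the form
$$
Q^t:=z_1^m+\dots+z_n^m+t(z_1+\dots+z_n)^m
$$
lies in $X_n^m$ and satisfies conditions {\rm (i)} and {\rm (ii)}.
\end{proposition}

\noindent{\bf Proof of Theorem \ref{main}:} Binary cubics with three
distinct roots form a single $\GL(2,\CC)$-orbit, so for $(n,m)=(2,3)$ the
function ${\rm I}$ is constant and we let ${\mathbf I}$ be the same
constant. In all other cases, apply Proposition \ref{criterion} with
$Q^*=Q^t$ and set ${\mathbf I}:=a/b$. By (\ref{pair}), we have
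${\mathbf I}\circ\Phi={\rm I}$ on the open set $\{b\circ\Phi\ne 0\}$. This
set contains $Q^t$, hence is dense in the irreducible variety $X_n^m$.\qed

\subsection{Cramer's rule and the proof of Proposition \ref{criterion}}
We first solve (\ref{pair}) without requiring $a$ and $b$ to be invariant,
and then improve the solution.
\medskip

\noindent{\bf Proof of Proposition \ref{criterion}:} Put $F^*:=\Phi(Q^*)$,
and let $\cM$ be the set of all pairs $(a,b)$ of polynomials on
$\cQ_n^{\nu}$ that satisfy (\ref{pair}). This is a module over the
polynomial ring $\CC[\cQ_n^{\nu}]$. By Lemma \ref{formal}(a) and the
invariance of ${\rm I}$, it is preserved by $\SL(n,\CC)$.

We begin by finding a pair in $\cM$ with $b(F^*)\ne 0$. Let
$N:=\dim_{\CC}\cQ_n^m$. For $F\in\cQ_n^{\nu}$, the conditions
$$
P_1(\partial)F=\dots=P_n(\partial)F=0
$$
form a homogeneous linear system in the $N$ coefficients of
$P\in\cQ_n^m$, and its matrix depends linearly on $F$. If $F=\Phi(Q)$, then
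by Lemma \ref{formal}(b) the solutions are the forms $P$ with
$J(P)\subset J(Q)$. In particular, $Q$ is a solution, and by (i) the system
has rank $N-1$ for $F=F^*$.

Select $N-1$ of the scalar equations that are independent for $F=F^*$, and
let $L(F)$ be their $(N-1)\times N$ matrix. Let $\Psi(F)\in\cQ_n^m$ be the
form whose coefficients are the maximal minors of $L(F)$, taken with
alternating signs. Then $\Psi$ is a polynomial map. By Cramer's rule,
$\Psi(F)$ spans $\ker L(F)$ if $L(F)$ has rank $N-1$, and $\Psi(F)=0$
otherwise. Hence
\begin{equation}\label{inverse}
\Psi(\Phi(Q))\in\CC\,Q\quad\text{for all } Q\in X_n^m,\qquad
\Psi(F^*)\in\CC^*Q^*.
\end{equation}
Write ${\rm I}=A/B$, where $A$ is a polynomial and $B$ is a positive power
of $\Delta$. Since ${\rm I}$ is unchanged by scaling, for $Q\in X_n^m$ we
have $A(\lambda Q)={\rm I}(Q)B(\lambda Q)$ for all $\lambda\ne 0$, and by
continuity for $\lambda=0$ as well. Now (\ref{inverse}) shows that
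$(A\circ\Psi,B\circ\Psi)\in\cM$ and $B(\Psi(F^*))\ne 0$.

Next, let $O$ be the $\SL(n,\CC)$-orbit of $F^*$. The second components of
the pairs in $\cM$ form an $\SL(n,\CC)$-invariant ideal. Its zero set does
not contain $F^*$, so it is disjoint from $O$. As $O$ is closed by (ii), the
Nullstellensatz shows that this ideal and the ideal of $O$ add up to the
whole ring. Thus there is a pair $(a,b)\in\cM$ with $b\equiv 1$ on $O$.

Average this pair over the compact group $\SU(n)$. Its translates lie in a
finite-dimensional subspace of $\cM$, so the average again belongs to $\cM$,
and its second component still equals $1$ on $O$. Since $\SU(n)$ is Zariski
dense in $\SL(n,\CC)$, we may therefore assume that $a$ and $b$ are
$\SL(n,\CC)$-invariant and $b(F^*)=1$.

Finally, let $a_k$, $b_k$ be the homogeneous components of $a$, $b$ of
degree $k$; they are invariant too. Replacing $Q$ with $\lambda Q$ in
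(\ref{pair}) and using Lemma \ref{formal}(a), we get
$$
\sum_k\lambda^{-nk}\Bigl(a_k(\Phi(Q))-{\rm I}(Q)\,b_k(\Phi(Q))\Bigr)=0
\quad\text{for all }\lambda\in\CC^*.
$$
Hence every pair $(a_k,b_k)$ satisfies (\ref{pair}), and it remains to pick
$k$ with $b_k(F^*)\ne 0$.\qed

\subsection{Symmetric forms and the proof of Proposition \ref{example}}
Fix a Hermitian norm on $\cQ_n^{\nu}$ that is invariant under the unitary
group ${\rm U}(n)$. We use the Kempf--Ness criterion in the following form
(see \cite{KN} or \cite{Lo}, Theorem 4): {\sl if $F\in\cQ_n^{\nu}$ and the
identity matrix is a critical point of the function
$C\mapsto\|F\circ C\|^2$ on $\SL(n,\CC)$, then the $\SL(n,\CC)$-orbit of $F$
is closed}. Orbits are constructible, so Euclidean and Zariski closedness
agree here. Set
$$
u:=(1,\dots,1)^T,\qquad v:=(1,\dots,1,1-n)^T.
$$

\begin{lemma}\label{symmetric}\sl Let $F\in\cQ_n^{\nu}$ be symmetric in its
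$n$ variables, with $F(u)\ne 0$ and $F(v)\ne 0$. Then the
$\SL(n,\CC)$-orbit of $F$ is closed.
\end{lemma}

\noindent{\bf Proof:} Let $D$ be the matrix with zeros on the diagonal and
ones elsewhere. It is traceless and commutes with permutation matrices, so
the forms $F\circ e^{sD}$, $s\in\RR$, are symmetric and lie in the orbit of
$F$. Since $Du=(n-1)u$ and $Dv=-v$, we have
$$
(F\circ e^{sD})(u)=e^{(n-1)\nu s}F(u),\qquad
(F\circ e^{sD})(v)=e^{-\nu s}F(v).
$$
Hence $\|F\circ e^{sD}\|$ tends to infinity as $s\to\pm\infty$ and attains a
minimum. Replacing $F$ with a minimizing form, we may assume that the
minimum occurs at $s=0$.

Let $\mu$ be the differential of $C\mapsto\|F\circ C\|^2$ at the identity,
an $\RR$-linear functional on traceless matrices. Then $\mu(D)=0$ by
minimality, and $\mu(iD)=0$ because $e^{isD}$ is unitary for real $s$. As
$F$ is symmetric and permutation matrices are unitary, $\mu$ is invariant
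under conjugation by permutation matrices. But the average of the conjugates
of a traceless matrix has zero diagonal and equal off-diagonal entries, that
is, it lies in $\CC D$. Therefore $\mu=0$, and the Kempf--Ness criterion
applies.\qed
\medskip

\noindent{\bf Proof of Proposition \ref{example}:} The form
$Q^0=z_1^m+\dots+z_n^m$ lies in $X_n^m$, and its Jacobian ideal
$(z_1^{m-1},\dots,z_n^{m-1})$ contains all monomials of degree $\nu$ except
$(z_1\cdots z_n)^{m-2}$. Thus $\Phi(Q^0)$ is a non-zero multiple of
$(w_1\cdots w_n)^{m-2}$ and vanishes neither at $u$ nor at $v$. By
continuity, for small $t$ we have $Q^t\in X_n^m$, and $\Phi(Q^t)$ vanishes
neither at $u$ nor at $v$. Permutation matrices fix $Q^t$, are orthogonal
and have determinant $\pm1$, so $\Phi(Q^t)$ is symmetric by Lemma
\ref{formal}(a). Condition (ii) now follows from Lemma \ref{symmetric}.

To verify (i), let $P\in\cQ_n^m$ satisfy $J(P)\subset J(Q^t)$. For degree
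reasons, $P_i=\sum_k c_{ik}Q^t_k$ with constants $c_{ik}$. Put
$r_i:=\sum_k c_{ik}$ and $\ell:=z_1+\dots+z_n$. Then
$$
\frac{\partial P_i}{\partial z_j}
=m(m-1)\bigl(c_{ij}z_j^{m-2}+t\,r_i\,\ell^{m-2}\bigr),
$$
and for $i\ne j$ the equality of mixed partial derivatives reads
$$
c_{ij}z_j^{m-2}-c_{ji}z_i^{m-2}+t(r_i-r_j)\,\ell^{m-2}=0.
$$
Since $n\ge 3$ or $m\ge 4$, the form $\ell^{m-2}$ involves a monomial other
than $z_i^{m-2}$ and $z_j^{m-2}$. As $t\ne 0$, this forces $r_i=r_j$, and
then $c_{ij}=c_{ji}=0$. So $(c_{ik})$ is a scalar matrix and $P=r_1Q^t$.\qed

\begin{remark} The proof shows that the invariants ${\mathbf I}$ can all be
taken to be defined at the same point $\Phi(Q^t)$. It does not address the
stronger conjecture of \cite{AI1}, which asks for ${\mathbf I}$ to be
defined on all of $\Phi(X_n^m)$. Nor does it reprove that a general
associated form has non-zero discriminant; that fact is not needed for
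Theorem \ref{main}.
\end{remark}

\end{document}
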